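# Gamma-Function Integrals over Local Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derkachov and Manashov evaluated the analogue of Gustafson's $\mathrm{su}(N)$ integral over the field $\mathbb C$ and conjectured a duality extending it, which was later proved by Sarkissian and Spiridonov. We prove the evaluation and the duality over every local field of characteristic zero, with arbitrary Weil–Deligne representations in place of the scalar parameters. The integration runs over the tempered dual of $\mathrm{GL}_n$. As consequences we obtain a multidimensional second Barnes lemma over these fields and a formula for the $\mathrm{GL}_N\times\mathrm{GL}_N$ gamma factor in terms of twists of rank at most $N/2$.

## 1 Introduction

Gustafson's integrals [G] extend the Barnes lemmas to root systems. Their counterparts built from the gamma function of the complex field arose in $\mathrm{SL}(2,\mathbb C)$ spin chains [DMV] and were proved by Derkachov and Manashov [DM]. That paper also conjectured dualities between $n$-fold and $m$-fold integrals, of which the evaluations are the case $m=0$. Sarkissian and Spiridonov [SS] proved the conjectures by degenerating the elliptic transformations of Rains [R]. Related identities express Seiberg duality in two-dimensional gauge theory [BPZ].

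All these results concern the field $\mathbb C$, although every local field has a gamma function. In rank one, Barnes identities are known over finite fields [HP] and, through the representation theory of $\mathrm{GL}_2$, over $p$-adic fields [L, GL]. We have found no higher rank version for $F\ne\mathbb C$. The methods of [DM, SS] do not apply directly. The Weil group is no longer abelian, so the integral must include discrete series, and in the $p$-adic case supercuspidal representations.

In this work we extend the $\mathrm{su}(N)$ integral [DM, (2.3a)] and its duality [DM, (6.6)] to all local fields of characteristic zero. The duality is derived from the Rankin–Selberg functional equations [JPSS] and the Plancherel formula for Whittaker functions. The use of a completeness relation is in the spirit of [DMV], and a link between Barnes integrals and the spherical Whittaker transform appears in [GK]. The gain of decay by averaging over the torus in Section 2.3 follows an idea of [SV, §6.3]. We do not extend the $\mathrm{sp}(N)$ integral of [DM].

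Section 2 contains the statement and proof of the main identity. A limiting case is treated in Section 3. In Section 4 the formulas are made explicit for $\mathbb C$ and $\mathbb R$. Section 5 gives an application to the local converse theorem, and Section 6 is a summary.

## 2 Gamma integrals

### 2.1 Definitions and basic properties

Let $F$ be $\mathbb R$, $\mathbb C$ or a finite extension of $\mathbb Q_p$, with normalized absolute value $|\cdot|$ (so $|z|=z\bar z$ on $F=\mathbb C$). Fix a nontrivial additive character $\psi$ and the self-dual measure $dx$.

A *parameter* is a finite-dimensional semisimple representation of the Weil group $W_F$, or of $W_F\times\mathrm{SU}(2)$ if $F$ is $p$-adic. One-dimensional parameters are identified with quasi-characters of $F^\times$. We write $\rho^\vee$ for the dual and put
$$\rho_x=\rho\otimes|\cdot|^x,\qquad \operatorname{sg}(\rho)=(\det\rho)(-1).$$
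A parameter is *tempered* if its image is bounded. Every parameter is a sum of twists $\rho^i_{x_i}$ with $\rho^i$ irreducible tempered and $x_i$ real. We call the $x_i$ its *exponents*.

Let $\gamma(s,\rho,\psi)=\varepsilon(s,\rho,\psi)L(1-s,\rho^\vee)/L(s,\rho)$ be the local gamma factor [T], and put
$$\boldsymbol\Gamma(\rho)=\gamma(0,\rho,\psi)^{-1}.\tag{2.1}$$
For a quasi-character this is the regularized integral $\int\chi(x)\psi(-x)\,dx/|x|$. The function $\boldsymbol\Gamma$ is multiplicative in direct sums, and it is finite and nonzero when all exponents lie in $(0,1)$. Moreover,
$$\boldsymbol\Gamma(\rho)\boldsymbol\Gamma(\rho^\vee_1)=\operatorname{sg}(\rho),\qquad \gamma(s,\rho,\psi^{-1})=\operatorname{sg}(\rho)\gamma(s,\rho,\psi).\tag{2.2}$$

Irreducible tempered parameters fall into lines or circles $\{\rho_{it}\}$. Equip each with the measure $d\lambda=|\gamma'(0,\rho\otimes\rho^\vee,\psi)|\,dt/2\pi$, where $t$ is the local coordinate and the prime is the derivative in $s$. On tempered parameters of dimension $n$ define $\mu_n$ by
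$$\int\phi\,d\mu_n=\sum_{k}\frac1{k!}\int_{\sum\dim\rho^i=n}\phi(\rho^1\oplus\dots\oplus\rho^k)\prod_{i\ne j}\big|\gamma(0,\rho^i\otimes\rho^{j\vee},\psi)\big|\prod_{i=1}^k d\lambda(\rho^i).\tag{2.3}$$
This is the Plancherel measure of $\mathrm{GL}_n(F)$, see [HII] and [BP, §2.13]. For parameters $\sigma,\tau$ of dimension $N$ put $I_0=1$ and
$$I_n(\sigma,\tau)=\int\operatorname{sg}(\pi)^N\,\boldsymbol\Gamma(\sigma\otimes\pi^\vee)\,\boldsymbol\Gamma(\tau\otimes\pi)\,d\mu_n(\pi).\tag{2.4}$$

**Theorem.** *Let $n\ge1$, $m\ge0$ and $N=n+m+1$. Let $\sigma,\tau$ be parameters of dimension $N$ whose exponents are positive, and less than $1/2$ if $m\geq1$. Let $\omega=\det\sigma\cdot\det\tau$, and assume that its exponent $\theta$ satisfies $m<\theta<m+1$. Then*
$$I_n(\sigma,\tau)=\operatorname{sg}(\omega)^m\,\frac{\boldsymbol\Gamma(\sigma\otimes\tau)}{\boldsymbol\Gamma(\omega_{-m})}\;I_m\big(\tau^\vee_{1/2},\sigma^\vee_{1/2}\big),\tag{2.5}$$
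*and both integrals converge absolutely. In particular, for $N=n+1$,*
$$I_n(\sigma,\tau)=\frac{\boldsymbol\Gamma(\sigma\otimes\tau)}{\boldsymbol\Gamma(\det\sigma\cdot\det\tau)}.\tag{2.6}$$

We first discuss convergence. Let $C(\pi)\ge1$ be the analytic conductor. In the $p$-adic case it is $q_F^{a(\pi)}$, with $a$ the Artin conductor. In the archimedean case it is $\prod_j(1+|\alpha_j|)$, where $L(s,\pi)=\prod_j\Gamma_{\mathbb R}(s+\alpha_j)$. For a fixed tempered $\rho$ and $x$ in a compact subset of $0<\operatorname{Re}x<1$,
$$|\boldsymbol\Gamma(\rho_x\otimes\pi)|\asymp C(\pi)^{(\operatorname{Re}x-1/2)\dim\rho}\tag{2.7}$$
uniformly in tempered $\pi$ of dimension $n$.

For archimedean $F$ this is Stirling's formula. For $p$-adic $F$ the $L$-factors are bounded above and below, and $a(\rho\otimes\pi)=a(\pi)\dim\rho+O(1)$. The last relation holds because tensoring with $\rho$ does not change slopes larger than those of $\rho$.

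Thus, for exponents in $(0,1)$, the integrand of (2.4) is $O(C(\pi)^{\theta-N})$. By Lemma 3 below, $I_n$ converges absolutely when $\theta<N-n$, and is holomorphic there under unramified twists of the summands of $\sigma$ and $\tau$. This covers both sides of (2.5).

### 2.2 Whittaker representation

In $G_n=\mathrm{GL}_n(F)$ let $U_n$, $D_n$, $K_n$ be the upper unipotent, diagonal and standard maximal compact subgroups. Let $P_n$ be the stabilizer of the row $e_n=(0,\dots,0,1)$. We use the following conventions:

- Smaller groups are embedded in the upper left corner.
- $\delta_n(a)=\prod_{i<j}|a_i/a_j|$ for $a\in D_n$.
- $w_n$ is the antidiagonal permutation matrix, and $g^\iota=w_n\,{}^tg^{-1}w_n$.
- $|y|$ is the $K_n$-invariant norm on $F^n$ with $|te_n|=|t|$, and $\|g\|$ is the larger of the operator norms of $g^{\pm1}$.
- $dg=|\det g|^{-n}\prod dg_{ij}$, and unipotent groups carry product measures.

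If $e_ng_y=y$, then
$$\int_{U_n\backslash G_n}\phi(g)\,dg=\int_{F^n}dy\int_{U_{n-1}\backslash G_{n-1}}\phi(hg_y)\,|\det hg_y|^{-1}dh.\tag{2.8}$$
Integrals of Whittaker functions are always taken modulo the upper unipotent subgroup.

We identify tempered parameters with irreducible tempered representations by the local Langlands correspondence. It matches determinants with central characters, and tensor product gamma factors with Rankin–Selberg ones [HT, H, J]. Let $\mathcal W(\pi,\psi)$ be the smooth Whittaker model, and write $gW$ for the right translate of $W$. The functions $W^\iota(g)=W(g^\iota)$ and $\widetilde W(g)=W^\iota(gw_n)$ lie in $\mathcal W(\pi^\vee,\psi^{-1})$. We need three standard facts.

**(a)** For $W\in\mathcal W(\pi,\psi)$ there is $d$ such that, for every $M$,
$$|W(ak)|\ll\delta_n^{1/2}(a)(1+\log\|a\|)^d\prod_{i<n}(1+|a_i/a_{i+1}|)^{-M},\qquad a\in D_n,\ k\in K_n.\tag{2.9}$$
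The same holds for the right derivatives of $W$. See [BP, §2] and [Wa, Ch. 15].

**(b)** The representation $L^2(U_n\backslash P_n,\psi)$ of $P_n$ is irreducible. The norm $\int_{U_{n-1}\backslash G_{n-1}}|V|^2$ on $\mathcal W(\pi,\psi)$ is $G_n$-invariant, and restriction to $P_n$ has dense image [JS, Be, Ba].

**(c)** Let $V$ run over an orthonormal basis of $\mathcal W(\pi,\psi)$ for this norm. Let $f,f'$ be test functions on $G_n$ modulo $U_n$, transforming by $\psi^{-1}$ and $\psi$ respectively. Then
$$\int ff'=\int(f,f')_\pi\,d\mu_n(\pi),\qquad (f,f')_\pi=\sum_V\int fV\int f'\overline V.\tag{2.10}$$
See [BP, §§2.13–2.14], and [LM, Lemma 4.4] for the normalization.

Call a continuous $f$ *small* if $|f(uak)|\ll\delta_n^{1/2}(a)\|a\|^{-c}$ for some $c>0$. Formula (2.10) extends to small functions: approximate them by test functions with a common majorant, and use (2.9) and Fatou's lemma.

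The first lemma is the orthogonality relation for the mirabolic group. Its point is that the right side does not depend on $\pi$. For $v\in F^n$ put $f^v(h)=\psi(e_nh\,{}^tv)f(h)$.

**Lemma 1.** *If $f$, $f'$ and their products with $|\det|^{-1/2}$ are small, then for every tempered $\pi$*
$$\int_{F^n}(f^v,f'^{\,-v})_\pi\,dv=\int ff'\,|\det|^{-1}.\tag{2.11}$$

*Proof.* By polarization take $f'=\bar f$. By (2.8), $\int f^vV$ is the Fourier transform of the integrable function
$$\phi_V(y)=\int f(hg_y)V(hg_y)|\det hg_y|^{-1}dh.$$
Hence the left side of (2.11) is $\int\sum_V|\phi_V(y)|^2dy$. By (b), the functions $h\mapsto V(hg_y)$ form an orthonormal basis of $L^2(U_{n-1}\backslash G_{n-1},\psi)$. The sum is therefore $\int|f(hg_y)|^2|\det hg_y|^{-2}dh$, and (2.8) finishes the proof. ∎

Until the last paragraph of Section 2, $\sigma$ and $\tau$ are tempered of dimension $N=n+m+1\geq2$. We put $r=N-1$ and take $W\in\mathcal W(\sigma,\psi)$, $W'\in\mathcal W(\tau,\psi^{-1})$.

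On $D_r$ we use the coordinates $t_i=a_i/a_{i+1}$ for $i<r$ and $t_r=a_r$. We have $\delta_N(a)=\delta_r(a)|\det a|$ and $\det a=\prod t_i^i$. So for $\operatorname{Re}s>0$, (2.9) gives a $c>0$ such that, for every $M$,
$$|W(ak)|\,|\det a|^{(\operatorname{Re}s-1)/2}\ll\delta_r^{1/2}(a)\|a\|^{-c}(1+|a_{n+1}\cdots a_r|)^{-M},\qquad a\in D_r,\ k\in K_N.\tag{2.12}$$
Consequently
$$B_s(W,W';y)=\int_{U_r\backslash G_r}W(hg_y)W'(hg_y)|\det hg_y|^{s-1}dh\tag{2.13}$$
is holomorphic in $\operatorname{Re}s>0$ and continuous in $y\in F^N\setminus 0$. It is multiplied by $\omega(t)|t|^{N(s-1)}$ under $y\mapsto ty$. It is $O(|y|^{N(\operatorname{Re}s-1)})$, uniformly in $\operatorname{Im}s$ and locally uniformly in $\operatorname{Re}s$.

For an $m\times n$ matrix $X$ and $v\in F^n$ put
$$z_X=\begin{pmatrix}I_m&0&X\\0&1&0\\0&0&I_n\end{pmatrix},\quad u_v=\begin{pmatrix}I_m&0&0\\0&1&v\\0&0&I_n\end{pmatrix},\quad w_0=\begin{pmatrix}0&I_n\\I_{m+1}&0\end{pmatrix}.$$
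Then $\bar u_X=w_0z_Xw_0^{-1}$ is the element $\begin{pmatrix}I_n&0\\X&I_m\end{pmatrix}$ of $G_r$. Also $z_X$ commutes with $u_v$, and $e_Nw_0u_v=(0_m,1,v)$.

We use two Rankin–Selberg functional equations, [JPSS, Theorem 2.7] and [J, Theorem 2.1], written with the signs of [JPSS]. For a Schwartz function $\Phi$ on $F^N$ with $\widehat\Phi(y)=\int\Phi(x)\psi(x\,{}^ty)dx$, the first reads, in view of (2.8),
$$\int B_{1-s}(W^\iota,W'^\iota;yw_N)\widehat\Phi(y)dy=\operatorname{sg}(\tau)^{N-1}\gamma(s,\sigma\otimes\tau,\psi)\int B_s(W,W';y)\Phi(y)dy.\tag{2.14}$$
For tempered $\pi'$ of dimension $n$ and $V'\in\mathcal W(\pi',\psi^{-1})$, the second is
$$\begin{aligned}&\int\widetilde W(\operatorname{diag}(h,w_{m+1}))\widetilde V'(h)|\det h|^{1-x-\frac{m+1}2}dh\\&\qquad=\operatorname{sg}(\pi')^{N-1}\gamma(x,\sigma\otimes\pi',\psi)\iint W(h\bar u_X)V'(h)|\det h|^{x-\frac{m+1}2}dX\,dh.\end{aligned}\tag{2.15}$$

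For $h\in G_n$, with $h^\iota$ computed in $G_n$, define
$$e_W(h)=|\det h|^{\frac{m+1-s}2}\int W(h^\iota\bar u_Xw_0)\,dX,\qquad f_W(h)=|\det h|^{\frac{1-m-s}2}W(\operatorname{diag}(I_{m+1},h^\iota)).$$

**Lemma 2.** *Let $n\geq1$ and $0<\operatorname{Re}s<1$. Then, with values in $[0,\infty]$,*
$$\iint|e_{u_vW}(h)|^2dh\,dv=\int|\boldsymbol\Gamma(\sigma_{s/2}\otimes\pi^\vee)|^2d\mu_n(\pi)\cdot\int|f_W|^2|\det|^{-1}.\tag{2.16}$$
*The same holds for $W'$ with $\boldsymbol\Gamma(\tau_{s/2}\otimes\pi)$. If both integrals over $\pi$ are finite, then*
$$\iint e_{u_vW}\,e_{u_vW'}\,dh\,dv=\operatorname{sg}(\tau)^nI_n(\sigma_{s/2},\tau_{s/2})\int (WW')(\operatorname{diag}(I_{m+1},h))|\det h|^{s+m}dh.\tag{2.17}$$

*Proof.* Let $a\in D_n$ and $k\in K_n$. The diagonal Iwasawa component of $ak\bar u_X$ in $G_r$ is $aa'$ with $\|a'\|\ll(1+|X|)^{O(1)}$. The product of its last $m$ entries has absolute value equal to the norm of the exterior product of the rows of $(X,I_m)$, which is $\gg1+|X|$. So (2.12) gives
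$$|W(ak\bar u_Xw_0)|\,|\det a|^{(\operatorname{Re}s-1-m)/2}\ll\delta_n^{1/2}(a)\|a\|^{-c}(1+|X|)^{-M}\tag{2.18}$$
for every $M$. Thus $e_W$ is small. Since $W(\operatorname{diag}(I_{m+1},h^\iota))=W^\iota(h)$, (2.9) shows that $f_W$ and $|\det|^{-1/2}f_W$ are small.

Apply (2.15) to $w_0W$ and $V'=V^\iota$, where $V\in\mathcal W(\pi,\psi)$, at $x=s/2$. We have
$$\widetilde{w_0W}(\operatorname{diag}(h,w_{m+1}))=W(\operatorname{diag}(I_{m+1},(hw_n)^\iota)),\qquad\widetilde{V'}(h)=V(hw_n),$$
and therefore
$$\int e_WV=\operatorname{sg}(\pi)^{N-1}\boldsymbol\Gamma(\sigma_{s/2}\otimes\pi^\vee)\int f_WV.$$
The same argument with $\psi^{-1}$, together with (2.2), gives
$$\int e_{W'}\overline V=\operatorname{sg}(\pi)^{N-1}\operatorname{sg}(\tau)^n\operatorname{sg}(\pi)^N\,\boldsymbol\Gamma(\tau_{s/2}\otimes\pi)\int f_{W'}\overline V.$$
Moving $u_v$ to the left in the definition of $f_W$ shows that $f_{u_vW}=f_W^{vw_n}$ and $f_{u_vW'}=f_{W'}^{-vw_n}$.

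Now apply (2.10) to the integral over $h$, and then Lemma 1 to the integral over $v$. Tonelli's theorem gives (2.16). The Cauchy–Schwarz inequality and Fubini's theorem give (2.17). ∎

**Lemma 3.** *For $b>n$ we have $\int C(\pi)^{-b}d\mu_n(\pi)<\infty$.*

*Proof.* Take $m=0$, a real $s\in(0,1/N)$, and $W$ with $W(1)\neq0$. The left side of (2.16) is $\int B_s(W,\overline W;(1,v))\,dv$. It is finite because $N(1-s)>n$. By (2.7) this proves the claim for $b=N(1-s)$, which ranges over $(n,n+1)$. Larger $b$ follow from $C\ge1$. ∎

### 2.3 Decay of matrix coefficients

To pass from $m=0$ to general $m$ we shall integrate $B_s$ over the group $\{z_X\}$. This needs an estimate that uses the oscillation of Whittaker functions.

For $g=uak\in G_r$ put $\delta(g)=\delta_r(a)$, and let $\Xi(x)=\int_{K_r}\delta^{1/2}(kx)dk$. By a theorem of Harish-Chandra, for every $c>0$ the function $\Xi(x)\|x\|^{-c}$ is integrable over the unipotent radical of any parabolic subgroup; see [Wd, §II.4] and [Wa, §4.5].

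A *cutoff* is a function $\Theta$ on $U_r\backslash G_r$ such that, for almost all $k\in K_r$, $\Theta(ak)$ is a function of $\log|a_1|,\dots,\log|a_r|$ that is bounded, with its first derivatives, by a fixed constant.

**Lemma 4.** *Fix $\operatorname{Re}s>0$. There is $c>0$ such that, for $u$ in the unipotent radical of $P_N$ and $x\in G_r$ with $|\det x|=1$,*
$$\Big|\int_{U_r\backslash G_r}\Theta(h)W(hux)W'(h)|\det h|^{s-1}dh\Big|\ll(1+|\operatorname{Im}s|)\,\Xi(x)\|x\|^{-c}.\tag{2.19}$$
*The bound is uniform in $u$, in the cutoff $\Theta$, and under translation of $W$ and $W'$ by $K_N$.*

*Proof.* For $g=bk$ with $b$ upper triangular, let $b^{(i)}$ be the upper left $i\times i$ block of $b$, and put
$$\Lambda_i(g)=\max\big\{\|b^{(i)}\|,\ |b_{ll}|^{\pm1},\ |b_{l-1,l}|\ :\ l>i\big\}.$$
This does not depend on the choice of $b$, and $\Lambda_r(g)=\|g\|$.

*Integration over the torus.* Write $h=ak$ and $kx=u'a'k'$. Then
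$$W(hux)=\psi\Big(\sum_{i\le r}t_i\nu_i\Big)W(aa'k'),$$
where the $\nu_i$ do not depend on $a$, and $\nu_i=u'_{i,i+1}$ for $i<r$. The amplitude multiplying this phase is
$$\Theta(ak)W(aa'k')W'(ak)|\det a|^{s-1}\delta_r^{-1}(a).$$
By (2.12) and $\|a'\|\le\|a\|\|aa'\|$, it is $\ll\delta_r^{1/2}(a')\|a'\|^{-c}\|a\|^{-2c}$ for some $c\in(0,1]$.

Fix $i<r$. If $F$ is $p$-adic, the amplitude is invariant under a fixed open subgroup of $D_r$. The region where $|t_i\nu_i|$ exceeds a constant therefore contributes zero.

If $F$ is archimedean, the first invariant derivatives of the amplitude obey the same bound times $1+|\operatorname{Im}s|$. Cut off smoothly to $|t_i\nu_i|\geq1$ and integrate by parts once with $t_i\,\partial/\partial t_i$.

In both cases we gain a factor
$$(1+|t_i\nu_i|)^{-1/2}\le(1+|\nu_i|)^{-c/2}\|a\|^c.$$
The remaining factor $\|a\|^{-c}$ is integrable on $D_r$. Choose the $i$ with the largest $|\nu_i|$, and use $\Lambda_1(kx)\ll\|a'\|\max_{i<r}(1+|\nu_i|)$. The left side of (2.19) is then
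$$\ll(1+|\operatorname{Im}s|)\int_{K_r}(\delta^{1/2}\Lambda_1^{-c/2})(kx)\,dk.$$

*Integration over $K_r$.* It remains to show that for $i<r$ and $c>0$ there is $c'>0$ with
$$\int_{K_i}(\delta^{1/2}\Lambda_i^{-c})(\kappa b)\,d\kappa\ll\int_{K_i}(\delta^{1/2}\Lambda_{i+1}^{-c'})(\kappa b)\,d\kappa\tag{2.20}$$
for all upper triangular $b$. Indeed, $K_i\subset K_r$, so (2.20) can be applied successively for $i=1,\dots,r-1$, and the last integral is $\Xi(x)\|x\|^{-c'}$.

Let $y$ be the column $(b_{1,i+1},\dots,b_{i,i+1})$. Left multiplication by $\kappa$ preserves $\|b^{(i)}\|$ and the rows below the $i$-th, and replaces $y$ by $\kappa y$. Hence
$$\Lambda_i(\kappa b)=\max(R,|e_i\kappa y|),$$
where $R\ge\|b^{(i)}\|$ is the maximum of the other terms and does not depend on $\kappa$. Also $\Lambda_{i+1}(\kappa b)=\Lambda_{i+1}(b)\ll\max(R,|y|)^3$.

The probability measure $\nu$ proportional to $\delta^{1/2}(\kappa b)d\kappa$ has density at most $R^E$, where $E$ depends only on $r$. Since $\int_{K_i}|e_i\kappa y|^{-1/2}d\kappa$ is a finite constant times $|y|^{-1/2}$,
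$$\int\Lambda_i^{-E-1/2}d\nu\le\int_{K_i}\min\big(R^{-1/2},|e_i\kappa y|^{-1/2}\big)d\kappa\ll\Lambda_{i+1}(b)^{-1/6}.$$
We may assume $c\le E+1/2$. Jensen's inequality then gives (2.20) with $c'=c/(6E+3)$. ∎

### 2.4 Proof of identity (2.5)

**Step 1: a functional equation.** Put
$$A_n(s;W,W')=\int_{F^n}B_s(W,W';(0_m,1,v))\,dv.$$
This is holomorphic for $0<N\operatorname{Re}s<m+1$ and bounded on closed substrips. We claim that for $m<N\operatorname{Re}s<m+1$
$$\gamma(Ns-m,\omega,\psi)\,A_m(1-s;W^\iota,W'^\iota)=\operatorname{sg}(\tau)^{N-1}\gamma(s,\sigma\otimes\tau,\psi)\,A_n(s;W,W').\tag{2.21}$$

Write $y=(y',t,y'')\in F^m\times F\times F^n$. In (2.14) take
$$\Phi(y)=|\epsilon|^{-m}\phi_1(y'/\epsilon)\,\phi(t)\,\phi_2(\epsilon y''),\qquad\int\phi_1=\phi_2(0)=1,$$
and let $\epsilon\to0$. We have $|B_s(y)|\ll|(t,y'')|^{N(\operatorname{Re}s-1)}$, and this bound is integrable against $|\phi(t)|\,dt\,dy''$ in the stated strip. By dominated convergence and homogeneity, the integral on the right of (2.14) tends to
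$$A_n(s;W,W')\int\phi(t)\omega(t)|t|^{Ns-m-1}dt.$$
In the same way the integral on the left tends to
$$A_m(1-s;W^\iota,W'^\iota)\int\widehat\phi(t)\omega^{-1}(t)|t|^{m-Ns}dt.$$
Tate's functional equation now gives (2.21).

**Step 2: the integral over $X$.** Put
$$Y(s)=\int_{U_m\backslash G_m}\int_{U_n\backslash G_n}(WW')(\operatorname{diag}(g,1,h))\,|\det g|^{s-1-n}|\det h|^{s+m}\,dh\,dg.$$
By (2.9) this converges absolutely for $0<\operatorname{Re}s<1$. We claim that for all $n,m\ge0$ and fixed $\operatorname{Re}s\in(0,1/N)$,
$$\int|A_n(s;z_XW,W')|\,dX\ll1+|\operatorname{Im}s|,\tag{2.22}$$
$$\int A_n(s;z_XW,W')\,dX=\operatorname{sg}(\tau)^n\,I_n(\sigma_{s/2},\tau_{s/2})\,Y(s).\tag{2.23}$$
For $n=0$ there is no $X$ and $A_0=Y$, so assume $n\ge1$.

Write $(1,v)=\lambda e_{n+1}\kappa$ with $\kappa\in K_{n+1}$ and $|\lambda|=|(1,v)|$, and put $k=\operatorname{diag}(I_m,\kappa)$. Then $B_s(z_XW,W';(0_m,1,v))$ is $\omega(\lambda)|\lambda|^{N(s-1)}$ times the integral in (2.19) for the functions $kW$, $kW'$, with $\Theta=1$ and
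$$ux=kz_Xk^{-1},\qquad x=\begin{pmatrix}I_m&X\kappa_0\\0&I_n\end{pmatrix}.$$
Here $\kappa_0$ is $\kappa^{-1}$ with its first row and last column deleted. By Cramer's rule, $|\det\kappa_0|=|\kappa_{n+1,1}|=|\lambda|^{-1}$. Lemma 4 and Harish-Chandra's theorem give
$$\int|B_s(z_XW,W';(0_m,1,v))|\,dX\ll(1+|\operatorname{Im}s|)\,|(1,v)|^{N\operatorname{Re}s-n-1}.$$
This is integrable over $v\in F^n$ because $N\operatorname{Re}s<1$. Thus (2.22) holds, and we may integrate over $X$ first.

Taking $g_y=w_0u_v$ in (2.13), we have
$$B_s(z_XW,W';(0_m,1,v))=\int_{U_r\backslash G_r}(u_vW)(p\,\bar u_Xw_0)\,(u_vW')(p\,w_0)\,|\det p|^{s-1}dp.$$
On the open cell write $p=\operatorname{diag}(h,g)\bar u_{X'}$, so that $dp=|\det h|^{-m}|\det g|^{n}dh\,dg\,dX'$. Note that
$$\operatorname{diag}(h,g)\,\bar u_Xw_0=h\,\bar u_{gX}\,w_0\operatorname{diag}(g,I_{n+1}).$$
Integrating over $X$ and $X'$ first, and replacing $h$ by $h^\iota$, we obtain
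$$\int B_s(z_XW,W';(0_m,1,v))\,dX=\iint e_{u_vgW}(h)\,e_{u_vgW'}(h)\,|\det g|^{s-1-n}\,dh\,dg.\tag{2.24}$$

This change in the order of integration needs justification. First, the integrand on the right is absolutely integrable in $(h,g,v)$. This follows from the Cauchy–Schwarz inequality, (2.16), (2.7), Lemma 3 and the absolute convergence of $Y$.

Next, choose $\beta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $R\geq1$ put $\Theta_R(p)=\prod_i\beta(R^{-1}\log|a_i|)$, where $a$ is the diagonal Iwasawa component of $\operatorname{diag}(h,g)$. These are cutoffs, uniformly in $R$, and they tend to $1$. With $\Theta_R$ inserted, $(h,g)$ is confined to a compact set modulo $U_n\times U_m$. The integrals over $X$ and $X'$ then converge absolutely as in (2.18), so Fubini's theorem applies.

Now let $R\to\infty$. On the left, Lemma 4 with $x=\bar u_X$ supplies an integrable majorant. On the right, dominated convergence applies for almost every $v$. This proves (2.24) for almost every $v$. Integrating over $v$ and applying (2.17) to $gW$ and $gW'$ gives (2.23).

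**Step 3: continuation across the strip.** Let $n\geq1$ again. By (2.21), the two expressions
$$H_X(s)=e^{s^2}\frac{\operatorname{sg}(\tau)^{N-1}\gamma(s,\sigma\otimes\tau,\psi)}{L(m+1-Ns,\omega^{-1})}A_n(s;z_XW,W')$$
and
$$H_X(s)=e^{s^2}\frac{\varepsilon(Ns-m,\omega,\psi)}{L(Ns-m,\omega)}A_m(1-s;z_X^\iota W^\iota,W'^\iota)$$
agree on their common domain. Together they define a holomorphic function on $0<\operatorname{Re}s<1$. The local factors grow at most exponentially in $|\operatorname{Im}s|$, so $H_X$ tends to zero at infinity in closed substrips.

Step 2 applies to the second expression as well, with $(n,m,s)$ replaced by $(m,n,1-s)$ and $(W,W')$ by $(W'^\iota,W^\iota)$. To see this, note three facts:

- $A_m$ is symmetric in its two functions.
- The elements $z_X^\iota$ form the corresponding group for $(m,n)$. They fix $(0_n,1,\xi)$ for all $\xi\in F^m$, so they can be moved from one function to the other.
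- The substitution $\iota$ turns the resulting $Y$-integral into $Y(s)$.

Fix a small $s_0\in(0,1/N)$. By (2.22), $H_X(s)$ is integrable in $(X,s)$ on the lines $\operatorname{Re}s=s_0$ and $\operatorname{Re}s=1-s_0$. Cauchy's formula on these lines and Fubini's theorem show that $H(s)=\int H_X(s)dX$ is holomorphic between them. As $s_0$ is arbitrary, $H$ is holomorphic on $0<\operatorname{Re}s<1$.

Formula (2.23) expresses $H$ through $I_n$ for $N\operatorname{Re}s<1$. By analytic continuation this expression persists for $N\operatorname{Re}s<m+1$. Likewise the expression through $I_m$, valid near $\operatorname{Re}s=1$, persists for $N\operatorname{Re}s>m$. We compare them on the overlap, using $N-1+n\equiv m\pmod 2$:
$$\begin{aligned}&\operatorname{sg}(\tau)^m\gamma(s,\sigma\otimes\tau,\psi)\,I_n(\sigma_{s/2},\tau_{s/2})\,Y(s)\\&\qquad=\operatorname{sg}(\sigma)^m\gamma(Ns-m,\omega,\psi)\,I_m\big(\tau^\vee_{(1-s)/2},\sigma^\vee_{(1-s)/2}\big)\,Y(s).\end{aligned}\tag{2.25}$$

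**Step 4: cancellation of $Y$.** Fix a real $s\in(m/N,(m+1)/N)$. As $W$ varies, the functions
$$W(\operatorname{diag}(g,1,h))\,|\det g|^{(s-1-n)/2}|\det h|^{(s+m)/2}$$
form a nonzero subspace of $L^2(U_m\backslash G_m\times U_n\backslash G_n,\psi)$. This subspace is stable under right translations. It is also stable under multiplication by $\psi(e_mg\,{}^t\xi+vh^{-1}\,{}^te_1)$, which comes from translating $W$ by unipotent elements in column and row $m+1$.

Up to $\iota$ in the second variable, these operators give the irreducible representation of $P_{m+1}\times P_{n+1}$ from (b). So the subspace is dense. If $W'(1)\ne0$, we can therefore choose $W$ with $Y(s)\neq0$. Then (2.25) is exactly (2.5) for $\sigma_{s/2}$ and $\tau_{s/2}$.

Finally we remove the assumption that all exponents are equal. Write general parameters as $\bigoplus\sigma^i_{x_i}$ and $\bigoplus\tau^j_{y_j}$, with $\sigma^i,\tau^j$ tempered and $x_i,y_j$ complex. The hypotheses of the theorem define a convex tube in these variables, on which both sides of (2.5) are holomorphic. We have proved the identity on the set $\operatorname{Re}x_i=\operatorname{Re}y_j=s/2$, with arbitrary imaginary parts. This is a set of uniqueness in the tube, so the theorem follows. ∎

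## 3 Limiting case

At the boundary of the strip the theorem yields a second evaluation. For $F=\mathbb C$ it is [DM, (3.5)], whose rank one case is the star-triangle relation.

**Corollary.** *Let $n\geq1$, and let $\sigma,\tau$ have dimension $N=n+2$ and exponents in $(0,1/2)$. If $\det\sigma\cdot\det\tau=|\cdot|$, then*
$$I_n(\sigma,\tau)=\operatorname{sg}(\sigma)\,\boldsymbol\Gamma(\sigma\otimes\tau).\tag{3.1}$$

*Proof.* Apply (2.5) with $m=1$ to $\sigma_{\eta/N}$ and $\tau$, for small $\eta>0$. It suffices to show that the dual integral $I_1$ is asymptotic to $\operatorname{sg}(\sigma)\boldsymbol\Gamma(|\cdot|^\eta)$ as $\eta\to0$. By (2.2) and $\operatorname{sg}(\tau)=\operatorname{sg}(\sigma)$, its integrand at a unitary character $\chi$ is
$$\operatorname{sg}(\sigma)\,\frac{\boldsymbol\Gamma(\sigma^\vee_{1/2-\eta/N}\otimes\chi)}{\boldsymbol\Gamma(\tau_{1/2}\otimes\chi)}.$$
Compare it with the positive function $|\boldsymbol\Gamma(\chi_x)|^4=\boldsymbol\Gamma(\chi_x)^2/\boldsymbol\Gamma(\chi_{1-x})^2$, where $4x=1-\eta$.

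If $\rho$ and $\rho'$ have equal dimensions and determinants, then $\boldsymbol\Gamma(\rho\otimes\chi)/\boldsymbol\Gamma(\rho'\otimes\chi)\to1$ as $\chi\to\infty$. This is Stirling's formula for archimedean $F$, and stability under highly ramified twists [D, §4] for $p$-adic $F$. Hence the ratio of our two functions tends to $\operatorname{sg}(\sigma)$, uniformly in small $\eta$. Both functions stay bounded on compact sets.

By (2.6) with $n=1$, the comparison function has integral $\boldsymbol\Gamma(|\cdot|^{2x})^4\,\boldsymbol\Gamma(|\cdot|^\eta)$. This is asymptotic to $\boldsymbol\Gamma(|\cdot|^\eta)$, which tends to infinity. The claim follows. ∎

## 4 Complex and real fields

For $F=\mathbb C$ take $\psi(z)=e^{i(z+\bar z)}$. Every irreducible parameter is a quasi-character $\chi^u(z)=z^u\bar z^{\bar u}$, where $u=\ell/2+\nu$, $\bar u=-\ell/2+\nu$ and $\ell\in\mathbb Z$. One has
$$\boldsymbol\Gamma(\chi^u)=i^{-\ell}\frac{\Gamma(u)}{\Gamma(1-\bar u)},\qquad d\mu_n=\frac1{n!}\prod_{j<k}\|u_j-u_k\|^2\prod_{j}\mathcal Du_j,$$
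with $\|u\|^2=-u\bar u$ and $\int\mathcal Du=\sum_\ell\int d\nu/2\pi i$, as in [DM]. Take $\sigma=\bigoplus\chi^{z_j}$ and $\tau=\bigoplus\chi^{w_j}$. The powers of $i$ cancel. Then (2.6) becomes [DM, (2.3a)], and (2.5) becomes the duality [DM, (6.6)] proved in [SS], in both cases with straight contours.

For $F=\mathbb R$ take $\psi(x)=e^{2\pi ix}$. The irreducible parameters are the characters $\chi^{\epsilon}_u=\operatorname{sgn}^\epsilon|\cdot|^u$ with $\epsilon\in\{0,1\}$, and the two-dimensional representations $D^k_u$ with $k\ge1$. Their gamma functions are
$$\boldsymbol\Gamma(\chi^\epsilon_u)=\frac{2(-i)^\epsilon}{(2\pi)^{u}}\,\Gamma(u)\cos\frac{\pi(u-\epsilon)}2,\qquad \boldsymbol\Gamma(D^k_u)=\frac{(-i)^{k+1}}{(2\pi)^{2u-1}}\,\frac{\Gamma(k/2+u)}{\Gamma(k/2+1-u)}.$$
Tensor products are computed from $D^k\otimes\operatorname{sgn}=D^k$ and $D^k\otimes D^l=D^{k+l}\oplus D^{|k-l|}$, where $D^0=1\oplus\operatorname{sgn}$.

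The measure $d\lambda$ equals $dt/4\pi$ on $\chi^\epsilon_{it}$ and $k\,dt/8\pi^3$ on $D^k_{it}$. For example,
$$\begin{aligned}\int\phi\,d\mu_2={}&\frac1{64\pi^3}\sum_{\epsilon_1,\epsilon_2}\iint\phi(\chi^{\epsilon_1}_{it_1}\oplus\chi^{\epsilon_2}_{it_2})\,(t_1-t_2)\Big(\tanh\frac{\pi(t_1-t_2)}2\Big)^{\pm1}dt_1dt_2\\&+\frac1{8\pi^3}\sum_{k\geq1}k\int\phi(D^k_{it})\,dt,\end{aligned}$$
with the upper sign when $\epsilon_1=\epsilon_2$. Thus over $\mathbb R$ the $n$-fold Mellin–Barnes integral is accompanied by integrals of lower dimension, summed over the discrete series.

## 5 Local converse theorem

Let $N\ge2$, and take $n=\lfloor N/2\rfloor$, so that $m\le n$. Wherever the integrals are nonzero, (2.5) expresses $\boldsymbol\Gamma(\sigma\otimes\tau)$ through $\omega$ and the twists of $\sigma$ and $\tau$ by parameters of dimension at most $N/2$. This gives an explicit form of Jacquet's local converse conjecture, which was proved for $p$-adic fields by Chai [C] and by Jacquet and Liu [JL].

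To recover its tempered case, let $\sigma,\sigma'$ be tempered of dimension $N$ with equal determinants. Suppose that $\gamma(s,\sigma\otimes\pi,\psi)=\gamma(s,\sigma'\otimes\pi,\psi)$ for all tempered $\pi$ of dimension at most $N/2$. Apply (2.5) to the pairs $(\sigma_{s/2},\sigma^\vee_{s/2})$ and $(\sigma'_{s/2},\sigma^\vee_{s/2})$, with real $s\in(m/N,(m+1)/N)$.

By the hypothesis and (2.2), the integrals are the same for the two pairs. They are nonzero, because for the first pair each integrand is a constant sign times a squared modulus. Therefore
$$\gamma(s,\sigma'\otimes\sigma^\vee,\psi)=\gamma(s,\sigma\otimes\sigma^\vee,\psi).$$
Comparing the orders of the zeros at $s=0$ gives $\dim\operatorname{Hom}(\sigma,\sigma')=\dim\operatorname{End}\sigma$. By symmetry this also equals $\dim\operatorname{End}\sigma'$, so $\sigma\cong\sigma'$.

## 6 Summary

The $\mathrm{su}(N)$ integral of [DM], its limiting form and its $n\leftrightarrow m$ duality hold over every local field of characteristic zero, for reducible and irreducible parameters alike. The identities of this family in [DM] and [SS] are the case $F=\mathbb C$. The proof is the same for all fields and uses no summation formula.

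The $\mathrm{sp}(N)$ integral, and the determinant-constrained and type II integrals of [SS], are not covered. We expect the first of these to involve the tempered dual of $\mathrm{SO}(2n+1)$ and the exterior square gamma factor, but we have not proved this.
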